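\documentclass[12pt]{article}
\usepackage[DIV12]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\Box$\par\medskip}
\newenvironment{rem}{\par\noindent\emph{Remark:} }{\par\medskip}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\git}{/\!\!/}
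\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Moduli Spaces of Semistable Pairs\\ on Wild Stacks and Artin Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cX$ be a quotient stack with a projective GIT quotient over a noetherian base. Suppose that in positive characteristic no closed orbit has $\mathbb G_a$ in its stabilizer. We construct a projective moduli space of semistable pairs $\varphi\colon\cD\to\cE$ on $\cX$ for every real polynomial parameter $\delta\ge0$, and we show that its stable locus is a fine moduli space. This extends Wandel's theorem from smooth varieties in characteristic zero to wild stacks and to Artin stacks with projective good moduli spaces. The condition on the stabilizers is necessary and sufficient for the polarizations we use to exist. As an application we obtain moduli spaces of semistable constellations in the sense of Becker and Terpereau.\\[1ex]
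Keywords: moduli spaces, stable pairs, algebraic stacks, constellations\\
MSC: 14D20, 14D23, 14L24
\end{abstract}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Pandharipande and Thomas count curves by means of sheaves with a section (cf.\ \cite{PT}). More generally one can fix a coherent sheaf $\cD$ and study pairs $(\cE,\varphi)$ with $\varphi\colon\cD\to\cE$. Their stability depends on a polynomial $\delta$. On a smooth projective variety in characteristic zero, Wandel proved that the $\delta$-semistable pairs have a coarse moduli space, that its points are the S-equivalence classes, and that its stable locus is fine (\cite{Wa}, Theorem 3.8).

This theorem has been extended several times. Yinbang Lin treated parameters of large degree in \cite{Li}. Andreini \cite{An} and Yijie Lin \cite{Ly1}, \cite{Ly2} considered projective Deligne--Mumford stacks, the latter also in families. They build on the generating sheaves of Olsson and Starr \cite{OS} and on Nironi's moduli of sheaves \cite{Ni}. For families of projective schemes in characteristic zero, Halpern-Leistner, Fernandez Herrero and Jones \cite{HFJ} obtain proper good moduli spaces of pairs, by a method which does not give projectivity. All of these results concern schemes or tame stacks with finite stabilizers.

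Here we remove both tameness and finiteness, and we work over any noetherian base $S$. Let $\cX=[Z/\GL_n]$ have a GIT quotient which is projective over $S$. Our only assumption on $\cX$ is that in positive characteristic the stabilizers of the closed orbits do not contain $\mathbb G_a$. Theorem \ref{main} gives all of Wandel's conclusions on $\cX$, with a moduli space that is projective over $S$. It applies to all projective $S$-schemes, to wild stacks such as $\overline{\mathcal M}_g$ over $\Z$, and to every projective GIT quotient stack $[Y^{ss}/\Gamma]$ in characteristic zero. Neither $\cX$ nor $\cD$ has to be flat over $S$.

If the stabilizers are finite, our stability condition is Wandel's, with the Hilbert polynomial taken relative to a generating bundle. In general no single bundle generates, and a sheaf has infinitely many Hilbert polynomials. We then fix all of them, ask $\cE$ to be generated by a chosen bundle, and use a weighted sum of the polynomials to decide the cases of equality in Wandel's condition. For sheaves with zero-dimensional support in the quotient this recovers the stability of constellations. Becker and Terpereau \cite{BT} constructed the moduli space of stable constellations, and Terpereau and Zamora \cite{TZ} showed that their GIT set-up does not yield the semistable one. We obtain it in Corollary \ref{const}.

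Two limitations should be pointed out. The assumption on the stabilizers is equivalent to the existence of a polarization in our sense (Theorem \ref{polar}), and we make no claim about moduli on other stacks. Also, the generation condition cannot be replaced by purity: an example in Section 2 shows that boundedness would fail.

The article is organized as follows. In Section 1 we determine which stacks can be polarized, using Steinberg modules in the way Haboush does in \cite{Ha}. Section 2 introduces semistable pairs. In Section 3 we prove boundedness by combining the arguments of \cite{Si} and \cite{Wa} with Langer's estimates. In Section 4 we show that Quot schemes on $\cX$ are projective and state the main theorem. Its proof in Section 5 consists of two GIT quotients. The first follows Simpson and Wandel. The second is taken relative to the first, after a convexity argument has reduced the weights to finitely many. Section 6 treats constellations.

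\medskip\noindent
Notations: All schemes are noetherian. Polynomials in $\mathbb R[z]$ are ordered by their values for $z\gg0$, and $[t]_+=\max\{t,0\}$. Stabilizers are taken in the scheme-theoretic sense.

\section{Polarized Stacks}
\begin{defi}
A \emph{GIT stack} over $S$ is a stack $\cX=[Z/G]$, with $G=\GL_n$ and $Z$ of finite type over $S$, together with an affine invariant morphism $Z\to X$ such that $\cO_X=\cO_Z^G$ and $f\colon X\to S$ is projective. We write $\pi\colon\cX\to X$ for the induced map and fix an $f$-very ample line bundle $\cO_X(1)$.
\end{defi}
A quotient of a finite type algebraic space by $\GL_n$ is a GIT stack if it has a projective good moduli space, or finite inertia and a projective coarse moduli space. Indeed, $Z\to X$ is then affine by \cite{Al}, Theorem 4.3.1. On a GIT stack $\pi_*$ preserves coherence, and the fibre $Z_x$ over a geometric point $x$ of $X$ contains exactly one closed orbit (\cite{Al}, Theorems 6.3.3 and 5.3.1). We denote the stabilizer of a point of this orbit by $\Gamma_x$.

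\begin{defi}
For a vector bundle $\cV$ and a quasi-coherent sheaf $\cE$ on $\cX$ put $\cE_\cV=\pi_*(\cV^\vee\otimes\cE)$. We call $\cV$ \emph{projective} if $\cE\mapsto\cE_\cV$ is exact. A \emph{generating family} is a finite or countable family $(\cV_i)_{i\in I}$ of projective bundles such that $\cE=0$ whenever all the \emph{components} $\cE_i:=\cE_{\cV_i}$ vanish. The \emph{type} of a coherent sheaf on a fibre of $\cX\to S$ is the sequence of the Hilbert polynomials of its components.
\end{defi}

\begin{lem}\label{basic}
A generating family remains one after base change, and components commute with base change. A coherent sheaf $\cE$ on $\cX_T$ is $T$-flat if and only if all $\cE_i$ are. In any case $T$ is a finite union of locally closed sets on which the type of the fibres of $\cE$ is constant.
\end{lem}
\begin{pf}
For a quasi-coherent sheaf $N$ on $X$ we have $(\cE\otimes\pi^*N)_i=\cE_i\otimes N$, because locally both sides are right exact in $N$ and commute with direct sums. Direct image along an affine morphism is exact and faithful, so the first assertion follows. The same formula gives the second, since the functors $\cE\mapsto\cE_i$ are exact and jointly faithful. The third follows from generic flatness on $Z_T$.
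\end{pf}

\begin{thm}\label{polar}
A GIT stack has a generating family if and only if $\Gamma_x$ contains no subgroup $\mathbb G_a$ for every geometric point $x$ of positive characteristic. If all stabilizers are finite, there is a generating family with one member.
\end{thm}
\begin{pf}
We use the following facts on group schemes over a field (\cite{Ja}, I.3--I.5). Induction preserves injective modules, and so does tensoring with any module. If $G/\Gamma$ is affine, then induction from $\Gamma$ is exact, $k[G]$ is injective over $\Gamma$, and $H^*(G,\ind N)=H^*(\Gamma,N)$. Induction from a finite subgroup scheme is always exact.

Suppose there is a generating family and $\mathbb G_a\subseteq\Gamma_x$ in characteristic $p$. Some $\cV_i$ restricts on the closed orbit to a nonzero projective $\Gamma_x$-module $W$. By Frobenius reciprocity $W$ is projective over each $\alpha_{p^e}\subset\mathbb G_a$, that is, free over a local algebra of dimension $p^e$. So $p^e$ divides $\dim W$ for all $e$, which is absurd.

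For the converse, call a $G$-module which is free of finite positive rank over $\Z$ a \emph{lattice}.

\emph{Step 1. Let $k$ be an algebraically closed field and $N$ a finite-dimensional $G_k$-module containing the trivial module $k$. Then $W_k\to W_k\otimes N$ splits for some lattice $W$.}
In characteristic zero take $W=\Z$. In characteristic $p$ let $\mathrm{St}$ be the Steinberg module of highest weight $(p^e-1)(n-1,\dots,1,0)$. It is both a Weyl module and an induced module, and in particular it is the reduction of a lattice. For $e\gg0$ the tensor identity and Kempf vanishing show that $\mathrm{St}\otimes(N/k)^\vee$ has a good filtration. By \cite{Ja}, II.4.13, the group $\Ext^1_G(\mathrm{St},\mathrm{St}\otimes(N/k)^\vee)$ vanishes, and it contains the obstruction to splitting.

\emph{Step 2. Some lattice $W$ is injective over every $\Gamma_x$.}
We may take tensor products of lattices. By noetherian induction it is therefore enough to treat a dense open subset of a given integral closed subscheme $Y\subseteq X$. Let $k$ be an algebraic closure of its function field and $\zeta$ a $k$-point of the closed orbit above it. We spread out over an integral affine scheme $Y'$ which is dominant and of finite type over $Y$, with $\cO(Y')\subset k$. The image of $Y'$ always contains a dense open set, so we may enlarge $\cO(Y')$ finitely often. Thus we may assume that $\zeta\in Z(Y')$ and that its stabilizer $\Gamma$ is flat over $Y'$. We may also assume that the orbit of $\zeta$ is closed in every fibre, since its boundary in $Z\times_XY'$ is constructible and misses the generic fibre.

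If $\Gamma_k$ contains $\mathbb G_a$, we may assume that all fibres of $\Gamma$ do. By hypothesis they all have characteristic zero. They are reductive by Matsushima's theorem, so $W=\Z$ works.

Otherwise $T=(\Gamma_k)^0_{\mathrm{red}}$ is a torus, and it spreads out to a split torus in $\Gamma$. The algebra $\Omega=\cO(\Gamma)^T$ is finitely generated, commutes with base change and has finite generic fibre. We may assume it to be finite and free over $Y'$. As $k[G]$ is injective over $\Gamma_k$, the inclusion of the constants extends to an equivariant map $\Omega_k\to k[G]$. Its image lies in a finite-dimensional $G_k$-module $N$. Step 1 now gives a lattice $W$ and a $\Gamma_k$-equivariant retraction of $W_k\to W_k\otimes\Omega_k$. The retraction spreads out. Hence at each geometric point $y$ of $Y'$ the module $W_y$ is a summand of the injective module $W_y\otimes\Omega_y=\ind_T^{\Gamma_y}W_y$.

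\emph{Step 3. Let $\Spec A\subseteq Z$ be the preimage of an affine open set $\Spec B\subseteq X$. Then $H^1(G,W\otimes E)=0$ for every equivariant $A$-module $E$.}
We argue as in the theorem on formal functions (cf.\ \cite{AHL}). We use van der Kallen's theorem: if $G$ acts on a finitely generated algebra over a noetherian ring, each cohomology group of a finite equivariant module is finite over the ring of invariants (\cite{vdK}, Theorem 10.5).

We may assume that $E$ is finite, and after a flat base change that $(B,\mathfrak m)$ is local with algebraically closed residue field. Let $\mathfrak a\subset A$ be the ideal of the closed orbit in the closed fibre, and put $N=W\otimes E$. Step 2 gives $H^1(G,\mathfrak a^jN/\mathfrak a^{j+1}N)=0$ for all $j$. So all maps $H^1(G,\mathfrak a^jN)\to H^1(G,N)$ are onto. On the other hand $\bigoplus_jH^1(G,\mathfrak a^jN)$ is finite over $\bigoplus_j(\mathfrak a^j)^G$, and $\mathfrak a^G=\mathfrak m$. For large $j$ the image therefore lies in $\mathfrak mH^1(G,N)$. Nakayama's lemma gives the claim.

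\emph{Step 4.} Write $\Z[G]$ as an increasing union of lattices $N_i$, and let $\cV_i$ be the bundle attached to $(W\otimes N_i)^\vee$. It is projective by Step 3. If $\cE$ is given over $\Spec B$ by $E$, then the direct limit of the $\cE_i$ is given by $(W\otimes\Z[G]\otimes E)^G\cong W\otimes E$. So the family generates.

If all stabilizers are finite, noetherian induction on $Z$ gives an $i$ for which $N_i\otimes k\to k[\Gamma_x]$ is onto for all $x$. A coherent sheaf $\cE\neq0$ has a nonzero fibre $\bar E$ on some closed orbit. By exactness $\cE_i\otimes k$ surjects onto $(W\otimes k[\Gamma_x]\otimes\bar E)^{\Gamma_x}\cong W\otimes\bar E\ne0$. Thus $\cV_i$ alone generates.
\end{pf}

\begin{rem}
On the excluded stacks there may be no positive additive substitute for the Hilbert polynomial at all. Take $[\mathbb A^2/\mathrm{SL}_2]$ in characteristic $p$, so that $X$ is a point. For each power $q$ of $p$ the socle of $k[u,v]/(u^q,v^q)$ is the trivial module at the origin. This module thus occurs infinitely often in a filtration of $\cO_\cX$. Every additive function from coherent sheaves to $\mathbb R_{\ge0}$ must vanish on it.
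\end{rem}

\begin{defi}
A \emph{polarization} of $\cX$ consists of $\cO_X(1)$, a generating family $(\cV_i)_{i\in I}$ and a finite subset $I_0\subseteq I$. We put $\cV=\bigoplus_{i\in I_0}\cV_i$. A sheaf $\cE$ is \emph{$\cV$-generated} if $\pi^*\cE_\cV\otimes\cV\to\cE$ is onto.
\end{defi}
Equivalently, $\cE$ has no quotient $\cN\ne0$ with $\cN_\cV=0$. So quotients and extensions of $\cV$-generated sheaves are $\cV$-generated. A given coherent sheaf is $\cV$-generated once $I_0$ is large, and every sheaf is if $I_0=I$.

The sheaf $\cE_\cV$ is a right module over the coherent $\cO_X$-algebra $\Lambda=\pi_*\mathcal End(\cV)$. The functor $\cE\mapsto\cE_\cV$ has the left adjoint $\sL(M)=\pi^*M\otimes_{\pi^*\Lambda}\cV$.

\begin{lem}\label{morita}
The map $M\to\sL(M)_\cV$ is an isomorphism. The assignment $\cF\mapsto\cF_\cV$ is an order isomorphism from the $\cV$-generated subsheaves of $\cE$ to the $\Lambda$-submodules of $\cE_\cV$.
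\end{lem}
\begin{pf}
The first claim holds for $M=\Lambda$, and follows in general from local presentations and exactness. The inverse of $\cF\mapsto\cF_\cV$ then sends $F$ to the image of $\sL(F)\to\cE$.
\end{pf}

\section{Semistable Pairs}
Fix a polarized GIT stack $\cX$, a coherent $\cV$-generated sheaf $\cD$, a real polynomial $\delta\ge0$ and a type $\bP=(P_i)_{i\in I}$. We assume that $P=\sum_{i\in I_0}P_i$ is nonzero and denote its degree by $d$. For a sheaf $\cF$ on a geometric fibre of $\cX$, let $P_\cF$ be the Hilbert polynomial of $\cF_\cV$ and $r_\cF$ the coefficient of $z^d/d!$ in $P_\cF$. Let $r$ be the same coefficient of $P$, and put $p=(P+\delta)/r$.

\begin{defi}
A \emph{pair} on a geometric fibre $\cX_s$ is a coherent $\cV$-generated sheaf $\cE$ of type $\bP$ with a homomorphism $\varphi\colon\cD_s\to\cE$. Isomorphisms of pairs have to commute with $\varphi$. A \emph{subpair} $(\cF,\epsilon)$ consists of a $\cV$-generated subsheaf $\cF\subseteq\cE$ and a number $\epsilon\in\{0,1\}$, where $\epsilon=1$ is allowed only if $\im\varphi\subseteq\cF$. The subpairs $(0,0)$ and $(\cE,1)$ are called \emph{trivial}. Put
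\[\Delta(\cF,\epsilon)=r_\cF\,p-P_\cF-\epsilon\delta .\]
The pair is \emph{$\delta$-semistable} if $\Delta\ge0$ on all subpairs. A subpair with $\Delta=0$ is called \emph{tight}.
\end{defi}
Pairs are objects of the abelian category of triples $(U,\cE,U\otimes\cD_s\to\cE)$, with $U$ a vector space. Subpairs are subobjects, with $\epsilon=\dim U$. Sums, intersections and quotients are formed in this category. All components of a subsheaf of $\cE$ have dimension at most $d$, since $\cE$ vanishes outside the preimage of the support of $\cE_\cV$.

\begin{defi}
A \emph{system of weights} is a family $\theta=(\theta_i)_{i\in I}$ of real numbers with $\theta_i>0$ for $i\notin I_0$, such that the coefficients of $\sum_i\theta_iP_{\cF_i}$ converge absolutely for every tight subpair of a $\delta$-semistable pair. For such a subpair put
\[\Theta(\cF)=\sum_{i\in I}\theta_i\Big(P_{\cF_i}-\frac{r_\cF}{r}P_i\Big).\]
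A pair is \emph{semistable} if it is $\delta$-semistable and $\Theta\ge0$ on all tight subpairs. A tight subpair with $\Theta=0$ is called \emph{neutral}. A semistable pair is \emph{stable} if all its neutral subpairs are trivial.
\end{defi}
\begin{rem}
Tight subpairs have only finitely many types (Lemma \ref{types}), so convergence holds whenever $\theta$ decreases fast enough. If $I=I_0$ we may take $\theta=0$. For $\delta>0$ the subpair $(0,1)$ then excludes $\varphi=0$, and we recover the (semi)stability of \cite{Wa} when $\cX=X$ and $\cV=\cO_X$. Allowing isomorphisms to rescale $\varphi$, as is done there, does not change the isomorphism classes. For $\cD=0$ and $\delta=0$ we obtain a notion of semistable sheaves.
\end{rem}

\begin{lem}\label{lattice}
In a semistable pair, sums and intersections of neutral subpairs are neutral subpairs. If $(\cE,\varphi)$ is stable, every endomorphism $u$ of $\cE$ with $u\varphi=0$ is zero.
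\end{lem}
\begin{pf}
Let $(\cF,\epsilon)$ and $(\cF',\epsilon')$ be neutral. Let $\cK$ be the largest $\cV$-generated subsheaf of $\cF\cap\cF'$ and put $\cN=(\cF\cap\cF')/\cK$, so that $\cN_\cV=0$. The values of $\Delta$ on the subpairs $(\cF+\cF',\max\{\epsilon,\epsilon'\})$ and $(\cK,\min\{\epsilon,\epsilon'\})$ add up to zero. Hence both are tight, and
\[0\le\Theta(\cF+\cF')+\Theta(\cK)=-\sum_{i\notin I_0}\theta_iP_{\cN_i}.\]
The weights on the right are positive. So $\cN=0$ and both subpairs are neutral.

For the second claim let $\cK$ be the largest $\cV$-generated subsheaf of $\ker u$. The same argument, applied to $(u\cE,0)$ and $(\cK,1)$ with $\cN=\ker u/\cK$, shows that $(u\cE,0)$ is neutral. Thus $u=0$.
\end{pf}
The integer $r_\cF+\epsilon$ increases strictly along a chain of tight subpairs, so such chains have bounded length.

\begin{defi}
A \emph{Jordan--H\"older filtration} of a semistable pair is a maximal chain of neutral subpairs. The direct sum of its factors is denoted by $\gr(\cE,\varphi)$. Two semistable pairs are \emph{S-equivalent} if these graded pairs are isomorphic.
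\end{defi}
We will see in Section 5 that $\gr(\cE,\varphi)$ does not depend on the filtration.

\medskip
\begin{rem}
One might hope to drop $\cV$-generation and to apply Wandel's definition to a sum of all $P_{\cE_i}$ with positive weights. For $\delta$ of large degree this would make a pair stable whenever its components are pure and $\varphi$ is generically onto over $X$. Such pairs are not bounded, even over $\mathbb C$.

Let $\cX=\mathbb P^1\times[\mathbb A^2/\mathbb G_m]$. Coherent sheaves on $\cX$ are finitely generated graded $\cO_{\mathbb P^1}[u,v]$-modules, and we take the graded pieces as components. Put $\cD=\cO[u,v]\oplus\cO[u]$, where $v$ kills the second summand. For $n\ge1$ let
\[\cE^n=\big(\cO[u,v]+v^n\cO(\infty)[u,v]\big)\ \oplus\ \bigoplus_{i\ge0}\cO\big(\min\{i+1,n\}\cdot\infty\big)u^i .\]
The inclusion $\cD\subset\cE^n$ is an equality away from $\infty$. For $i\ge0$ the component $\cE^n_i$ is locally free of rank $i+2$ and degree $[i+1-n]_++\min\{i+1,n\}=i+1$. So all $\cE^n$ have the same type. But $\cE^n$ needs a generator of degree $n$, and no family over a noetherian base contains all of them.
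\end{rem}

\section{Boundedness}
By Lemma \ref{morita}, $\delta$-semistability and tightness depend only on $\varphi_\cV\colon\cD_\cV\to\cE_\cV$. We therefore consider \emph{$\Lambda$-pairs} $(M,\psi)$. Here $M$ is a coherent $\Lambda$-module with Hilbert polynomial $P$ on a geometric fibre of $X$, and $\psi\colon\cD_\cV\to M$ is $\Lambda$-linear. Subpairs $(F,\epsilon)$ and $\Delta$ are defined as before, with $F$ a $\Lambda$-submodule. The maximal subsheaf of dimension less than $d$ is a submodule, so a $\delta$-semistable $\Lambda$-pair is pure. The saturation of a submodule $F$ is a submodule, and it has strictly smaller $\Delta$ unless it equals $F$.

If $d=0$, then $\Delta(F,\epsilon)=(r_F/r-\epsilon)\delta$. For $\delta=0$ every subpair is tight. For $\delta>0$ semistability means that $\psi$ is onto, and only trivial subpairs are tight. In the rest of this section let $d\ge1$.

For a sheaf $F$ of dimension at most $d$ let $\deg F$ be the coefficient of $z^{d-1}/(d-1)!$ in $P_F$. Put $\mu(F)=\deg F/r_F$, and let $\mu$ be the slope belonging to $P$. A set of sheaves is \emph{bounded} if it has finitely many Hilbert polynomials and bounded regularity. Each geometric fibre of $X$ embeds in a geometric fibre of a fixed $\mathbb P^N_\Z$, so the following results apply.
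\begin{itemize}
\item[(B1)] Pure sheaves with fixed Hilbert polynomial and $\mu_{\max}$ bounded above are bounded (\cite{La1}, Theorem 4.4, and \cite{La2}).
\item[(B2)] There is a $B\ge0$ such that $h^0(F)\le r_F[\mu_{\max}(F)+B]_+^d/d!$ for all pure $d$-dimensional $F$ with $r_F\le r$ (\cite{La2}, Theorem 3.3, after a linear projection to $\mathbb P^d$ as in \cite{HL}, Section 3.3).
\item[(B3)] In a bounded set of pure $d$-dimensional sheaves, the saturated subsheaves with slope bounded below are bounded, and so are their quotients (\cite{Gr}, Lemme 2.5).
\end{itemize}
Choose $c\ge0$ such that $\Lambda(c)$ and $\cD_\cV(c)$ are globally generated on all fibres.

\begin{lem}\label{slopes}
\emph{(i)} A pure $d$-dimensional $\Lambda$-module $M$ has a submodule $F\ne0$ with $\mu(F)\ge\mu_{\max}(M)-c$.

\noindent\emph{(ii)} A quotient $K$ of $\cD_\cV$ of dimension at most $d$ with $r_K\le r$ has $\deg K\ge-r(c+B)$.
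\end{lem}
\begin{pf}
(i) Let $N$ be a slope semistable subsheaf of maximal slope. Then $F=N\Lambda$ is a pure quotient of a sum of copies of $N(-c)$.

(ii) Sheaves of smaller dimension have nonnegative degree, so we may assume that $K$ is pure of dimension $d$. Its last Harder--Narasimhan factor $K'$ has $h^0(K'(c))>0$. By (B2) we get $\mu(K)\ge\mu(K')>-c-B$.
\end{pf}

\begin{prop}\label{bounded}
The modules underlying the $\Lambda$-pairs which are $\delta$-semistable for some $\delta\ge0$ are bounded. There are rational polynomials $0=\delta^0<\dots<\delta^s=\delta_{\max}$ of degree less than $d$ with the following property. On each interval $(\delta^j,\delta^{j+1})$ and on $[\delta_{\max},\infty)$ the set of $\delta$-semistable $\Lambda$-pairs is constant, and their tight subpairs are trivial.
\end{prop}
\begin{pf}
Consider the pure $\Lambda$-pairs which are $\delta$-semistable for some $\delta$, or for which $\operatorname{coker}\psi$ has dimension less than $d$. In both cases $\deg F'\le r_{F'}\mu$ for each submodule $F'\supseteq\im\psi$. Take $F$ as in Lemma \ref{slopes}(i) and $F'=F+\im\psi$. As $F'/F$ is a quotient of $\cD_\cV$, we get
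\[r_F(\mu_{\max}(M)-c)-r(c+B)\le\deg F'\le r|\mu| .\]
So $\mu_{\max}(M)\le C$ for a constant $C$, and these modules are bounded by (B1). In the rest of the proof we only need to consider these pairs.

Put $\delta_{\max}=bz^{d-1}/(d-1)!$ for a large integer $b$, and let $\delta\ge\delta_{\max}$. If $\mu+b/r>C$, then $\Delta(F,0)>0$ for all $F\ne0$. Moreover $\Delta(F,1)=P_{M/F}-r_{M/F}\,p$. If $\operatorname{coker}\psi$ has dimension less than $d$, this is positive unless $F=M$. Otherwise it is negative for $F=\im\psi$ and large $b$, because $\deg(M/F)\le r\mu+r(c+B)$. This settles $[\delta_{\max},\infty)$.

Now let $0\le\delta\le\delta_{\max}$. For $F\neq0$ we have
\begin{equation}\label{low}
\Delta(F,\epsilon)\le0\quad\Longrightarrow\quad\mu(F)\ge\mu-b .
\end{equation}
By (B3), the saturated subpairs with $\Delta\le0$ for some such $\delta$ have finitely many Hilbert polynomials. For each nontrivial one we have $r_F/r\ne\epsilon$. Hence $\Delta=r_FP/r-P_F+(r_F/r-\epsilon)\delta$ changes sign at a single value of $\delta$, which is rational. Take for the $\delta^j$ those values which lie in our range, together with its end points.
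\end{pf}
Replacing $\delta$ by $\delta_{\max}$ or by the midpoint of its interval, if necessary, changes neither the semistable pairs nor their tight subpairs. So we may assume from now on that $\delta$ is rational and $\delta\le\delta_{\max}$. The next criterion is the analogue of \cite{HL}, Theorem 4.4.1.

\begin{prop}\label{sections}
For all large $m$ the following hold.
\begin{itemize}
\item[\emph{(i)}] Every subpair of a $\delta$-semistable $\Lambda$-pair satisfies $h^0(F(m))+\epsilon\delta(m)\le r_F\,p(m)$. Equality holds if and only if the subpair is tight, and then $F$ is $m$-regular.
\item[\emph{(ii)}] A pure $\Lambda$-pair is $\delta$-semistable if all its subpairs satisfy
\[P(m)-h^0\big((M/F)(m)\big)+\epsilon\delta(m)\le r_F\,p(m).\]
\end{itemize}
\end{prop}
\begin{pf}
We take $m$ so large that $\delta(m)\ge0$ and $p(m)>0$.

(i) Let $C_1$ be large and $\mu(F)\le-C_1$. Then the subpair is not tight, by (\ref{low}). Applying (B2) to the Harder--Narasimhan factors of $F$ gives
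\[d!\,h^0(F(m))\le(r_F-1)[m+C+B]_+^d+[m-C_1+B]_+^d .\]
By comparing the coefficients of $m^{d-1}$ we can fix $C_1$ so that the right side is less than $d!\,(r_Fp(m)-\delta(m))$ for $m\gg0$. The saturations $F'$ of all other $F$ are bounded by (B3). For $m\gg0$ they are $m$-regular, and $\Delta(F',\epsilon)(m)$ has the sign of $\Delta(F',\epsilon)$. This proves the inequality. Equality means that $(F',\epsilon)$ is tight and $H^0(F(m))=H^0(F'(m))$. The latter says $F=F'$, as $F'(m)$ is globally generated.

(ii) Let $N$ be a pure $d$-dimensional quotient module of $M$ of minimal slope. Its submodules have slope at most $\mu(N)$, so $\mu_{\max}(N)\le\mu(N)+c$ by Lemma \ref{slopes}. The hypothesis with $\epsilon=0$ and (B2) give
\[p(m)-\delta(m)\le h^0(N(m))/r_N\le[m+\mu(N)+c+B]_+^d/d! .\]
Hence there are constants $m_0$ and $C_2\ge0$ such that $m\ge m_0$ forces $\mu(N)\ge-C_2$. Then all submodules of $M$ have degree at most $r\mu+rC_2$. By Lemma \ref{slopes} and (B1), $M$ lies in a bounded set which does not depend on $m$. By (\ref{low}) and (B3), so do $F$ and $M/F$ for the saturated subpairs with $\Delta<0$. For $m\gg0$ such a subpair has $h^0((M/F)(m))=P(m)-P_F(m)$ and $\Delta(F,\epsilon)(m)<0$. This contradicts the hypothesis.
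\end{pf}
The proposition holds trivially for $d=0$ and $\delta=0$.

\section{The Moduli Problem}
\begin{defi}
For an $S$-scheme $T$ let $\mathcal M(T)$ be the set of isomorphism classes of $T$-flat coherent sheaves $\cE$ on $\cX_T$ with a homomorphism $\cD_T\to\cE$, such that all geometric fibres are semistable pairs. Let $\mathcal M^s\subseteq\mathcal M$ be the subfunctor of stable pairs.
\end{defi}
Our parameter space will be a Quot scheme on $\cX$. Earlier Hilbert and Quot schemes of this kind are in \cite{OS}, \cite{HS}, \cite{AB} and \cite{Jn}. We follow the idea of Artin and Zhang \cite{AZ} of passing to the limit over finite truncations.

\begin{prop}\label{quot}
Let $\cC$ be a coherent sheaf on $\cX_T$. The functor of flat quotients of $\cC$ of type $\bP$ is represented by a projective $T$-scheme $\Quot(\cC,\bP)$. For all sufficiently large finite $J\subseteq I$ it is a closed subscheme of $\prod_{i\in J}\Quot_{X_T/T}(\cC_i,P_i)$.
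\end{prop}
\begin{pf}
Exhaust $I$ by finite sets $J_1\subseteq J_2\subseteq\cdots$. Over $\prod_{i\in J_n}\Quot(\cC_i,P_i)$ let $K_i\subseteq\cC_i$ be the universal kernels, and put
\[\cE^n=\operatorname{coker}\Big(\bigoplus_{j\in J_n}\pi^*K_j\otimes\cV_j\to\cC\Big).\]
Let $Q_n$ be the locus where the maps $(\pi^*K_j\otimes\cV_j)_i\to\cC_i/K_i$ vanish for all $i,j\in J_n$. It is a closed subscheme because the targets are flat (\cite{EGA}, III, 7.7.8). Over $Q_n$ we have $\cE^n_i=\cC_i/K_i$ for $i\in J_n$. There are projections $Q_{n+1}\to Q_n$, and $\cE^{n+1}$ is a quotient of the pullback of $\cE^n$.

Let $A_n\subseteq Q_n$ be the set of points where $\cE^n$ does not have type $\bP$. It is constructible by Lemma \ref{basic}. Suppose $y\in Q_{n+1}$ maps to a point outside $A_n$. Then $\cE^n_y\to\cE^{n+1}_y$ is an isomorphism on the components $i\in J_{n+1}$, by comparing Hilbert polynomials. So these $K_i$ already vanish in $\cE_y^n$, and $\cE^n_y=\cE^{n+1}_y$. Therefore $A_{n+1}$ maps into $A_n$.

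The $A_n$ are compact Hausdorff spaces in the constructible topology. If none were empty, there would be a compatible sequence of points $y_n\in A_n$. Let $k$ be the union of their residue fields. The chain of quotients $\cE^n_k$ of $\cC_k$ becomes stationary, since $\cX_k$ is noetherian. Its final term has type $\bP$, a contradiction. So $A_n=\emptyset$ for some $n$.

For this $n$ and every $i\in I$, all fibres of $\cE^n_i$ have Hilbert polynomial $P_i$. Its flattening stratification thus consists of a single closed subscheme of $Q_n$. Let $Q$ be the intersection of these subschemes. By Lemma \ref{basic}, $\cE^n$ is flat of type $\bP$ over $Q$. Conversely, a flat quotient $\cE$ of type $\bP$ over $T'$ gives a morphism $T'\to Q_n$ and a surjection $\cE^n_{T'}\to\cE$. On each component this is a fibrewise isomorphism onto a flat sheaf, hence an isomorphism. So $T'$ maps to $Q$, and $Q$ represents the functor. The last assertion holds for all $J\supseteq J_n$.
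\end{pf}
We can now state the main result. It is proved in the next section.

\begin{thm}\label{main}
Let $\cX$ be a polarized GIT stack over a noetherian scheme $S$ and $\cD$ a coherent $\cV$-generated sheaf. Let $\bP$ be a type with $P\neq0$, let $\delta\ge0$ be a real polynomial of any degree, and let $\theta$ be a system of weights.
\begin{itemize}
\item[\emph{(i)}] The functor $\mathcal M$ is corepresented by a projective $S$-scheme $\sM$.
\item[\emph{(ii)}] The geometric points of $\sM$ are the S-equivalence classes of semistable pairs.
\item[\emph{(iii)}] The stable pairs form an open subscheme $\sM^s\subseteq\sM$, which represents $\mathcal M^s$.
\item[\emph{(iv)}] There are rational polynomials $0=\delta^0<\dots<\delta^s$ such that, with $\delta^{s+1}=\infty$, we have $\sM=\sM^s$ for $\delta\in(\delta^j,\delta^{j+1})$. This scheme depends neither on $\theta$ nor on the choice of $\delta$ in the interval.
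\end{itemize}
\end{thm}
Together with Theorem \ref{polar} and the choice $I=I_0$, $\theta=0$ this gives the following.

\begin{cor}
Let $\cX$ be a projective $S$-scheme, or any quotient stack with finite inertia and projective coarse moduli space, tame or not. Then $\cX$ has a projective generating bundle $\cV$. For every such $\cV$, every coherent $\cD$ and every $\delta\ge0$, the $\delta$-semistable pairs with Hilbert polynomial $P$ have a projective coarse moduli space of S-equivalence classes, and its stable locus is fine.
\end{cor}

\section{Construction}
If $d=0$ and $\delta>0$, a pair is semistable exactly when $\varphi$ is onto, and it is then stable. In this case Theorem \ref{main} follows from Proposition \ref{quot}. So we assume that $\delta$ is rational, and that $\delta=0$ if $d=0$ and $\delta\le\delta_{\max}$ if $d\ge1$.

We use GIT in the following form (\cite{Se}; \cite{Al}, Theorems 5.3.1, 6.3.3 and 9.1.4; \cite{Ke}, Theorem 1.4, applied to the affine cone). Let $Y$ be projective over an affine $T$-scheme of finite type, with an action of $\GL_N$ over $T$ and a $T$-ample linearized line bundle. Then $Y^{ss}$ has a categorical quotient. It is an adequate moduli space for $[Y^{ss}/\GL_N]$, and it is projective over the relative spectrum of the invariant functions on $Y$. The quotient map is affine and sends closed invariant sets to closed sets. Each of its geometric fibres contains exactly one closed orbit.

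A geometric point $y$ is semistable if and only if the Hilbert--Mumford weight $\mu(y,\lambda)$ is nonnegative for every one-parameter subgroup $\lambda$ such that $\lim_{t\to0}\lambda(t)y$ exists in $Y$. For semistable $y$, the limit is semistable if and only if $\mu(y,\lambda)=0$, and the closed orbit in the fibre through $y$ contains such a limit.

\medskip
We first treat $\Lambda$-pairs. Fix $m$ as in Proposition \ref{sections} and so large that $\cU=f_*\cD_\cV(m)$ generates $\cD_\cV(m)$. Put $H=\Z^{P(m)}$. Let $Q$ be the projective $S$-scheme of $\Lambda$-module quotients $q\colon H\otimes\Lambda(-m)\to M$ with Hilbert polynomial $P$. Let $A=\Spec\Sym(\cU\otimes H^\vee)$ be the affine $S$-scheme of homomorphisms $a\colon\cU\to H\otimes\cO$. Let $Y\subseteq Q\times_SA$ be the closed subscheme where $q\circ a$ kills the kernel of $f^*\cU\otimes\Lambda(-m)\to\cD_\cV$. It carries a family of $\Lambda$-pairs $(M,\psi)$. The locus where $M$ is pure is open (\cite{EGA}, IV, 12.2.1), and we let $\bar Y$ be its schematic closure. The group $\GL(H)$ acts by $g(q,a)=(qg^{-1},ga)$.

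At a geometric point with field $k$, let $F_U\subseteq M$ be the submodule generated by a subspace $U\subseteq H_k$. Call $(U,\epsilon)$ \emph{allowed} if $\epsilon=0$, or if $\epsilon=1$ and $\im a\subseteq U$. Then $(F_U,\epsilon)$ is a subpair. Define the polynomial
\[w(U,\epsilon)=p(m)\,(P_{F_U}+\epsilon\delta)-\big(\dim U+\epsilon\delta(m)\big)\,p .\]
Only finitely many such polynomials occur, by generic flatness. Choose $l$ so large that each has its eventual sign at $l$, that all $M$ are $l$-regular, and that $\det f_*M(l)$ is relatively ample on $Q$. We use the linearized line bundle
\[(\det f_*M(l))^{\alpha}\otimes(\det H)^{-\beta},\qquad\alpha,\beta\in\Z_{>0},\quad\beta/\alpha=p(l)/p(m).\]

Let $\lambda(t)$ act by $t^{-j}$ on the summand $H_j$ of $H_k$. Put $U_j=\bigoplus_{i\le j}H_i$ and $F_j=F_{U_j}$. Let $\epsilon_j=1$ for $j\ge0$ and $\epsilon_j=0$ for $j<0$. The limit of $\lambda(t)(q,a)$ exists if and only if $\im a\subseteq U_0$, and its module is $\bigoplus F_j/F_{j-1}$. The Hilbert--Mumford weight for $\det f_*M(l)$ is
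\begin{equation}\label{weight}
-\sum_jjP_{F_j/F_{j-1}}(l)=\sum_j\big(P_{F_j}(l)-\epsilon_jP(l)\big)
\end{equation}
(cf.\ \cite{HL}, Section 4.4). For $\det H$ it is $\sum_j(\dim U_j-\epsilon_jP(m))$. Using $P+\delta=rp$ we obtain
\begin{equation}\label{HM}
\mu\big((q,a),\lambda\big)=\frac{\alpha}{p(m)}\sum_jw(U_j,\epsilon_j)(l).
\end{equation}
We have $w(0,0)=w(H_k,1)=0$, and every other allowed $(U,\epsilon)$ is the only remaining term for some $\lambda$. So a point is GIT-semistable if and only if $w(U,\epsilon)\ge0$ for all allowed $(U,\epsilon)$.

The next lemma is Simpson's (\cite{Si}, Lemma 1.17). We include a proof which works for $\Lambda$-modules in mixed characteristic.

\begin{lem}\label{deform}
Let $M$ belong to a geometric point of $\bar Y$. After a field extension there are a pure $\Lambda$-module $M'$ with Hilbert polynomial $P$ and a homomorphism $u\colon M\to M'$ whose kernel has dimension less than $d$.
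\end{lem}
\begin{pf}
After a field extension, $M$ is the special fibre of a flat family with pure generic fibre over a discrete valuation ring $O$ with algebraically closed residue field. Let $t$ be a uniformizer. A general linear projection maps the support of the family finitely to $\mathbb P^d_O$. The direct image $N$ of the family is torsion free.

Let $\xi$ be the generic point of the special fibre of $\mathbb P^d_O$, and put $N'=N[1/t]\cap N_\xi$. This sheaf is coherent, because it lies in $N^{\vee\vee}$. It is stable under the action of $\Lambda$, so it is the direct image of a flat family of $\Lambda$-modules with the same generic fibre. The sheaf $N'/tN'$ embeds in $N_\xi/tN_\xi$ and is therefore torsion free. The map $N/tN\to N'/tN'$ is an isomorphism at $\xi$. So we may take for $M'$ the special fibre of the new family.
\end{pf}

\begin{prop}\label{first}
A geometric point of $Y$ lies in $R:=\bar Y^{ss}$ if and only if $(M,\psi)$ is $\delta$-semistable and $H_k\to H^0(M(m))$ is bijective. For such a point, the limit under $\lambda$ exists in $R$ if and only if all $(F_j,\epsilon_j)$ are tight subpairs and $U_j=H^0(F_j(m))$.
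\end{prop}
\begin{pf}
The coefficient of $z^d/d!$ in $w(U,\epsilon)$ is
\begin{equation}\label{lead}
r_{F_U}\,p(m)-\dim U-\epsilon\delta(m).
\end{equation}
Suppose that the pair is $\delta$-semistable and $H_k=H^0(M(m))$. By Proposition \ref{sections}(i) the number (\ref{lead}) is nonnegative. It vanishes exactly when $(F_U,\epsilon)$ is tight and $U=H^0(F_U(m))$, and in that case $w(U,\epsilon)=0$. So the point lies in $R$, and the statement on limits follows from (\ref{HM}).

Conversely, take a point of $R$, so that (\ref{lead}) is always nonnegative. Let $u\colon M\to M'$ be as in Lemma \ref{deform}. For a subpair $(F',\epsilon)$ of $(M',u\psi)$ let $U\subseteq H_k$ be the preimage of $H^0(F'(m))$. Then $(U,\epsilon)$ is allowed, $r_{F_U}\le r_{F'}$, and $H_k/U$ embeds in $H^0((M'/F')(m))$. Hence
\[P(m)-h^0\big((M'/F')(m)\big)+\epsilon\delta(m)\le\dim U+\epsilon\delta(m)\le r_{F'}\,p(m).\]
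By Proposition \ref{sections}, $(M',u\psi)$ is $\delta$-semistable and $M'$ is $m$-regular. The subpair $(0,0)$ shows that $H_k\to H^0(M'(m))$ is injective, hence bijective. Since $M'(m)$ is globally generated, $u$ is onto. The Hilbert polynomials agree, so $u$ is an isomorphism.
\end{pf}
In particular $R$ is open in $Y$. It represents families of $\delta$-semistable $\Lambda$-pairs with a basis of $f_*M(m)$. The morphism $\bar Y\to A$ is proper, and the invariant functions on $A$ come from $S$, as one sees from the action of the scalars. So the invariant functions on $\bar Y$ are finite over $\cO_S$, and $\sM_0=R\git\GL(H)$ is projective over $S$.

\medskip
We now return to the stack. Let $(M,\psi)$ be the universal $\Lambda$-pair over $R$, and let $\cC$ be the pushout of
\[\sL(M)\longleftarrow\sL(\cD_\cV)\longrightarrow\cD\]
on $\cX_R$. It is $\cV$-generated, and $\cC_\cV=M$ by Lemma \ref{morita}. Put $\tilde R=\Quot(\cC,\bP)$. For a flat quotient $\cE$ of $\cC$ of type $\bP$, the surjection $M\to\cE_\cV$ is an isomorphism, since both sides are flat with Hilbert polynomial $P$. Conversely, a family of pairs $(\cE,\varphi)$ is canonically a quotient of the pushout formed from $(\cE_\cV,\varphi_\cV)$. Thus $\tilde R$ represents families of $\delta$-semistable pairs with a basis of $f_*\cE_\cV(m)$. It is projective over $R$, and $\GL(H)$ acts on it.

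\begin{lem}\label{types}
Tight subpairs of $\delta$-semistable pairs have only finitely many types. For any finite set $J\supseteq I_0$ there is a finitely supported $\theta'$ which agrees with $\theta$ on $J$, is nonnegative outside $J$, and gives the same $\Theta$ on all tight subpairs.
\end{lem}
\begin{pf}
By Proposition \ref{sections}(i), a tight $\cF$ is the image of $U\otimes\cV(-m)\to\cE$ for a subspace $U\subseteq H_k$. So $\cE/\cF$ is a fibre of a coherent sheaf parametrized by the product of $\tilde R$ with the Grassmannians of $H$. Lemma \ref{basic} gives the first claim.

Let $v_i$ be the tuple of the polynomials $P_{\cF_i}$, where $\cF$ runs through these finitely many types. Note that $\bP$ is one of them. The $v_i$ with $i\notin J$ span a finite-dimensional real vector space, which contains $v=\sum_{i\notin J}\theta_iv_i$. Suppose $v$ were not in the convex cone of finite nonnegative combinations of these $v_i$. Then some nonzero linear form $\ell$ on their span would satisfy $\ell(v)\le0$ and $\ell(v_i)\ge0$ for all $i\notin J$. As $\theta_i>0$, all $\ell(v_i)$ would vanish, a contradiction. So $v$ is such a finite combination, and its coefficients define $\theta'$ outside $J$.
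\end{pf}

\begin{prop}\label{second}
There is a linearized line bundle on $\tilde R$, ample over $\sM_0$, whose GIT-semistable points relative to $\sM_0$ are exactly the semistable pairs. The limits of such a point in $\tilde R^{ss}$ under one-parameter subgroups are, up to isomorphism, exactly the graded pairs of its chains of neutral subpairs.
\end{prop}
\begin{pf}
Take $J\supseteq I_0$ as in Proposition \ref{quot}. Replace $\theta$ by the $\theta'$ of Lemma \ref{types} and add its support to $J$. Now $\theta$ is supported on $J$ and positive on $J\setminus I_0$.

Choose $e$ so large that for $i\in J$ the universal quotient on $\Quot(\cC_i,P_i)$ is $e$-regular and the determinant of the direct image of its $e$-th twist is ample over $R$. We also require that the finitely many polynomials $\Theta(\cF)$ have their eventual sign at $e$. The signs of the numbers $\Theta(\cF)(e)$ and the positivity on $J\setminus I_0$ are finitely many rational linear conditions on $(\theta_i)_{i\in J}$. Keeping these signs, we may therefore assume that all $\theta_i$ and $\tau=\sum_i\theta_iP_i(e)/r$ are integers.

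Put
\[N=\bigotimes_{j=0}^d\big(\det f_*M(e+j)\big)^{(-1)^{d-j}\binom dj},\qquad L=N^{-\tau}\otimes\bigotimes_{i\in J}\big(\det f_*\cE_i(e)\big)^{\theta_i}.\]
For $i\in I_0$ the sheaf $\cE_i$ is a summand of $M$. So these factors of $L$, like $N$, are pulled back from $R$. The other exponents are positive. By Proposition \ref{quot}, $L$ is ample over $R$. It is then ample over $\sM_0$, because $R\to\sM_0$ is affine.

Since $\tilde R\to R$ is proper, a limit under $\lambda$ exists in $\tilde R$ if and only if it exists in $R$. By Proposition \ref{first} and Lemma \ref{morita}, this happens exactly when $\lambda$ comes from a chain of tight subpairs $(\cF_j,\epsilon_j)$ of $(\cE,\varphi)$. Every such chain arises from some $\lambda$. The Rees module $\bigoplus_j\cF_jt^j$, with $\varphi$ placed in degree zero, is a flat family of pairs over $\mathbb A^1$ which extends the orbit of $\lambda$. So the limit is the graded pair of the chain.

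Formula (\ref{weight}) applies to each factor of $L$. The $d$-th finite difference of $P_\cF$ is $r_\cF$, so $N$ has weight $\sum_j(r_{\cF_j}-\epsilon_jr)$. Altogether $L$ has weight $\sum_j\Theta(\cF_j)(e)$. Both assertions now follow from the Hilbert--Mumford criterion.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
(i) Put $\sM=\tilde R^{ss}\git\GL(H)$. The invariant functions on $\tilde R$ are finite over $\cO_{\sM_0}$. So $\sM$ is projective over $\sM_0$, and hence over $S$. Passing to the frame bundle of $f_*\cE_\cV(m)$ identifies the stack of semistable pairs with $[\tilde R^{ss}/\GL(H)]$. Thus maps from $\mathcal M$ to a scheme are the same as invariant maps from $\tilde R^{ss}$, and $\sM$ corepresents $\mathcal M$.

(ii) Let $y'=\bigoplus A_j$ be the graded pair of a Jordan--H\"older filtration of a semistable pair $y$. By Proposition \ref{second} it is semistable and has the same image in $\sM$ as $y$. We claim that its orbit is closed. Each $A_j$ is a neutral subpair of $y'$. It is a minimal nonzero one, since a smaller one would have a neutral preimage in $y$ which refines the filtration.

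Let $E$ be a neutral subpair of $y'$, and let $E'$ be a maximal sum of some of the $A_j$ with $E\cap E'=0$. For every $j$ the intersection $A_j\cap(E+E')$ is nonzero. It is neutral by Lemma \ref{lattice}, so it equals $A_j$. Hence $y'=E\oplus E'$. It follows that every chain of neutral subpairs of $y'$ splits. All limits of $y'$ in $\tilde R^{ss}$ are thus isomorphic to $y'$, which proves the claim. Each geometric fibre of $\tilde R^{ss}\to\sM$ has exactly one closed orbit. So $y'$ does not depend on the filtration, and the fibres are the S-equivalence classes.

(iii) The stabilizer of a point is the automorphism group scheme of its pair. This is open in the affine space $\{1+u:u\varphi=0\}$, so it is trivial for a stable pair by Lemma \ref{lattice}. The S-equivalence class of a stable pair is a single orbit. Every other class contains a graded pair with at least two factors, whose stabilizer contains $\mathbb G_m$. Let $\sM^s$ be the complement of the image of the closed invariant set of points with infinite stabilizer. It is open, and its preimage $\tilde R^s$ consists of the stable pairs.

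The stack $[\tilde R^s/\GL(H)]$ has trivial stabilizers. It is therefore an algebraic space, and it represents $\mathcal M^s$. Its adequate moduli space map to $\sM^s$ is affine by \cite{Al}, Theorem 4.3.1. The direct image of its structure sheaf is $\cO_{\sM^s}$, so this map is an isomorphism.

(iv) This follows from Proposition \ref{bounded}, or from the beginning of Section 3 if $d=0$, because $\Theta$ vanishes on trivial subpairs.
\end{pf}

\section{Constellations}
Let $\Gamma$ be a complex reductive group acting on an affine scheme $Y$ of finite type, and let $h\colon\operatorname{Irr}\Gamma\to\mathbb N$ be nonzero. Let $(\theta_\rho)$ be real numbers, only finitely many of them negative, with $\sum_\rho\theta_\rho h(\rho)=0$.

\begin{defi}[\cite{BT}, \cite{TZ}]
A \emph{$(\Gamma,h)$-constellation} is an equivariant coherent sheaf on $Y$ whose module of sections contains each $\rho$ with multiplicity $h(\rho)$. It is \emph{$\theta$-semistable} if it is generated by its isotypic components with $\theta_\rho<0$, and the multiplicities $h'$ of every equivariant subsheaf generated in this way satisfy $\sum_\rho\theta_\rho h'(\rho)\ge0$.
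\end{defi}

\begin{cor}\label{const}
Suppose that $\theta_\rho\ne0$ whenever $h(\rho)\ne0$, and put $r=\sum_{\theta_\rho<0}h(\rho)$. Then the $\theta$-semistable $(\Gamma,h)$-constellations have a coarse moduli space of S-equivalence classes. It is projective over $\Sym^r(Y\git\Gamma)$.
\end{cor}
\begin{pf}
Embed $Y$ equivariantly in a representation $W$, and let $\bar Y$ be its closure in $\mathbb P(W\oplus\mathbb C)$. Then $\cX=[\bar Y^{ss}/\Gamma]$ is a GIT stack. Its quotient $X$ contains $Y\git\Gamma$ as an open set with preimage $[Y/\Gamma]$. The irreducible representations give a generating family. Reset $\theta_\rho=1$ where $h(\rho)=0$. Take $I_0=\{\rho:\theta_\rho<0\}$, $P_\rho=h(\rho)$, $\cD=0$ and $\delta=0$. The series defining $\Theta$ converge because $\sum|\theta_\rho|h(\rho)<\infty$.

All subpairs are tight, so the semistable pairs supported over $Y\git\Gamma$ are the $\theta$-semistable constellations. The same holds for families: a flat family $\cE_\cV$ of constant length has finite support over its base, so a family on $[Y/\Gamma]$ extends by zero to $\cX$. The support cycle of $\cE_\cV$ defines a projective morphism $\sM\to\Sym^rX$ (cf.\ \cite{HL}, Example 4.3.6). The preimage of $\Sym^r(Y\git\Gamma)$ is the required space.
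\end{pf}
\begin{rem}
This does not conflict with \cite{TZ}. The linearizations considered there only approximate $\theta$, and so need not preserve equalities. The weights of Lemma \ref{types} reproduce $\theta$ exactly on all the subsheaves which are tested.
\end{rem}

\end{document}
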